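\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Efimov towers above mass ratio 2.06 and universal trimers at every mass ratio\\ in spin-orbit coupled atomic mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two identical fermions of mass $M$ in contact with an atom of mass $m$ that has an isotropic spin-orbit (SO) coupling $\lambda$, at zero total momentum. Earlier work placed the Efimov effect of this system at $\mu=M/m>13.6$ and found universal trimers only for $\mu>2.68$. We prove that neither number is a limit. At the scattering length given by $1/\lambda a_c=-4\mu\sqrt{1+2\mu}/[3(1+\mu)]$, every angular momentum channel holds an infinite Efimov tower if $\mu>2.0638$, and only finitely many trimers otherwise. The towers occur at fixed $\lambda$, need no three-body parameter for $\mu<13.6$, and have a new exponent, for which we derive a closed equation. Universal trimers, in turn, have no minimal mass ratio. Infinitely many exist for every $\mu>0$ once $1/\lambda a\ge\sqrt{\mu}(1-\mu)/(1+\mu)$, a range that includes equal masses at unitarity. All results are obtained analytically from the exact three-body equation.
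\end{abstract}
\maketitle

\section{Introduction}

Pauli exclusion makes it hard to bind two identical fermions of mass $M$ to a third atom of mass $m$. For a contact interaction with scattering length $a$, the Efimov effect requires $\mu=M/m>13.607$ \cite{Efimov,Petrov}, and the trimer energies then depend on a three-body parameter. The universal trimers of Kartavtsev and Malykh are free of this parameter, but they require $\mu>8.172$ and $a>0$ \cite{KM}. Both bounds exclude the $^{40}$K-$^{6}$Li mixture, for which $\mu=6.64$.

Spin-orbit (SO) coupling relaxes these conditions. Shi, Cui and Zhai gave the third atom an isotropic SO coupling $\lambda$ and numerically found universal trimers with angular momentum $J=3/2$ down to $\mu=5.92$ \cite{SCZ}. Shi, Zhai and Cui reached $\mu=2.68$ with $J=1/2$ \cite{SZC}. They also concluded that the Efimov threshold stays at $13.6$, that shallow Efimov states are removed, and that discrete scaling survives when $\lambda$ is rescaled along with $a$. To our knowledge these are still the best results for this model; see the review \cite{NE}. A scaling law of the same type holds for bosons with one-dimensional SO coupling \cite{GB}, and universal trimers appear in other SO coupled models \cite{CY}. Without SO coupling, Nishida and Tan showed that confining the two fermions to a line lowers the Efimov threshold to $2.06$ \cite{NT}. Engineered densities of states give further scaling laws \cite{SZ}.

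In this work we improve both conclusions of Ref.~\cite{SZC}, for the same Hamiltonian and the same sector of zero total momentum. The continuum threshold in this sector is degenerate on a sphere of momenta. When it is the three-atom threshold, the degeneracy reduces the effective dimension with no confinement. We prove that an Efimov effect results for $\mu>2.0638$, in every channel $J$. When it is the atom-dimer threshold, the degeneracy lets an arbitrarily weak attraction bind. We prove that trimers then exist at every mass ratio.

Section II treats the two-body problem and locates the thresholds. Section III gives a scaling picture of the Efimov effect. Section IV contains the exact results, on Efimov trimers in subsection A and on universal trimers in subsection B. Section V is a summary, and the longer proofs are in the appendices.

\section{Two-body system}

We take a spinless fermion $\alpha$ of mass $M$ and a spin-$\frac12$ atom $\beta$ of mass $m$, with ($\hbar=1$)
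\begin{equation}
H_{\rm 2b}=\frac{\mathbf p_1^2}{2M}+\frac{(\hat\sigma\cdot\mathbf p_2-\lambda)^2}{2m}+g\delta(\mathbf r_1-\mathbf r_2).
\end{equation}
This is the Hamiltonian of Ref.~\cite{SZC} plus the constant $\lambda^2/2m$. From now on momenta and $1/a$ are in units of $\lambda>0$, and energies are in units of $\lambda^2/2M$. The coupling is renormalized by
\begin{equation}
\frac{1+\mu}{g}=\frac1{4\pi a}-\int\frac{d^3p}{(2\pi)^3p^2}.
\end{equation}
We use the abbreviations
\begin{equation}
c=\sin\phi=\frac{\mu}{1+\mu},\qquad \gamma=\cos\phi,\qquad \theta=\frac\pi2-\phi,\qquad b=\frac{1+c}{3},\qquad \gamma_\pm=(1\pm b)\gamma ,
\end{equation}
with $0<\phi<\pi/2$. Constants $C$ and those implied by $O(\cdot)$ may depend on $\mu$, on $J$ and on the cutoff introduced in Sec.~IV.

We need the pair as it occurs inside a three-body system at rest. If the two $\alpha$-atoms have momenta $-\mathbf k$ and $-\mathbf q$, the free resolvent is
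\begin{equation}
G(\mathbf k,\mathbf q)=\big[k^2+q^2+\mu(\hat\sigma\cdot(\mathbf k+\mathbf q)-1)^2-E\big]^{-1}.
\end{equation}
The kinetic energy is smallest when $\mathbf k=\mathbf q$ lies on a sphere of radius $k_*$. This gives the three-atom threshold $E_{\rm aaa}$:
\begin{equation}
k_*=E_{\rm aaa}=\frac{\mu}{1+2\mu},\qquad \varepsilon\equiv E_{\rm aaa}-E .
\end{equation}
A pair with momentum $\mathbf k$ and energy $E-k^2$ is bound when the matrix
\begin{equation}
d(\hat\sigma\cdot\mathbf k)=-\frac{2\pi}{g}-\int\frac{d^3q}{(2\pi)^2}\,G(\mathbf k,\mathbf q)
\end{equation}
has a zero eigenvalue. Below, $k\in\mathbb R$ denotes the eigenvalue of $\hat\sigma\cdot\mathbf k$, so its sign is the helicity.

To evaluate $d$, write the momentum of $\beta$ as $p\mathbf n$, with $p\in\mathbb R$ and spin projector $(1+\hat\sigma\cdot\mathbf n)/2$. Let $\zeta$ be the cosine of the angle between $\mathbf n$ and the spin of the pair. The denominator of $G$ becomes $(1+\mu)[(p-v)^2+R^2-v^2]$, where
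\begin{equation}
v=\frac{\mu+k\zeta}{1+\mu},\qquad R^2=\frac{2k^2+\mu-E}{1+\mu}.
\end{equation}
Integration over $p$ gives
\begin{equation}
d(k)=\frac{\Phi(k,E)-1/a}{2(1+\mu)},\qquad
\Phi=\int_{-1}^1d\zeta\,\frac{1+\zeta}{2}\,\chi(v),\qquad \chi(v)=\frac{R^2-2v^2}{\sqrt{R^2-v^2}}.
\label{Phi}
\end{equation}
Since $\chi=\partial_v(v\sqrt{R^2-v^2})$, an integration by parts yields
\begin{equation}
(1+\mu)\Phi=\frac{k+\mu}{k}W_++\frac{W_+^3-W_-^3}{6k^2},\qquad
W_\pm^2=(1+2\mu)(k\mp k_*)^2+(1+\mu)\varepsilon ,
\label{closed}
\end{equation}
in agreement with Ref.~\cite{SCZ}. The function $\Phi$ grows linearly with $|k|$, and it increases strictly and without bound as $E$ decreases. At $\varepsilon=0$, with $w=k/k_*$ and $\nu=\sqrt{1+2\mu}$, it reduces to
\begin{equation}
\frac{\Phi(k,E_{\rm aaa})}{\gamma k_*}=
\begin{cases}
w-1-\nu^2/w-\nu^2/(3w^2), & w\ge1,\\
1-\nu^2-(1+\nu^2/3)w, & |w|\le1,\\
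1-w+\nu^2/w+\nu^2/(3w^2), & w\le-1 .
\end{cases}
\label{piece}
\end{equation}
The slope of the right side is below $-1$ for $w<1$ and above $1$ for $w>1$. Three facts follow from these formulas.

(i) The minimum of Eq.~(\ref{piece}) is at $k=k_*$, where $\Phi$ equals
\begin{equation}
\frac1{a_c}=-\frac43\,\frac{\mu\sqrt{1+2\mu}}{1+\mu}.
\label{ac}
\end{equation}
For $1/a\le1/a_c$ the three-body continuum starts at $E_{\rm th}=E_{\rm aaa}$. For $1/a>1/a_c$ it starts at the atom-dimer threshold $E_{\rm th}<E_{\rm aaa}$, fixed by $\min_k\Phi(k,E_{\rm th})=1/a$.

(ii) The minimum is a cusp with unequal slopes. For $1/a\le1/a_c$ define
\begin{equation}
x=k-k_*,\qquad \kappa=\sqrt{\frac{\varepsilon}{1+\mu}},\qquad \delta=\frac{1/a_c-1/a}{2(1+\mu)},\qquad \eta=\kappa+\delta .
\end{equation}
Then, for small $\eta$,
\begin{equation}
d=\gamma_\pm|x|+O(x^2+\eta)\quad(0<\pm x<k_*/2),\qquad d\ge C^{-1}(|x|+\eta)\quad(\text{all }x).
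\label{cusp}
\end{equation}
The first relation follows from Eq.~(\ref{piece}) and $W_+=(1+\mu)\sqrt{\gamma^2x^2+\kappa^2}$. For the second, the slopes give $d\ge C^{-1}|x|+\delta$. When $|x|\le\kappa$, $W_+$ also exceeds its value at $\varepsilon=0$ by at least $(\sqrt2-1)\kappa$, while $W_-$ changes by $O(\kappa^2)$.

(iii) For $\varepsilon>0$, every minimizer of $\Phi$ is positive. Indeed, $\chi$ is even and strictly decreasing in $|v|$. Hence $\Phi(k)-\Phi(-k)=\int_{-1}^1\zeta\chi\,d\zeta<0$ for $k>0$, and $\partial_k\Phi(0)=\chi'(c)/[3(1+\mu)]<0$. The atom-dimer threshold is therefore also reached on a sphere, of some radius $k_0>0$.

\section{Three-body system --- scaling picture}

We now add the second $\alpha$-atom, which interacts with $\beta$ in the same way. An antisymmetric bound state at rest has the form $G(\mathbf k,\mathbf q)[f(\mathbf k)-f(\mathbf q)]$, where the spinor $f$ obeys \cite{SCZ,SZC}
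\begin{equation}
d(\hat\sigma\cdot\mathbf k)f(\mathbf k)+\int\frac{d^3q}{(2\pi)^2}\,G(\mathbf k,\mathbf q)f(\mathbf q)=0 .
\label{STM}
\end{equation}
This section explains heuristically why Eq.~(\ref{STM}) has an Efimov effect at $a=a_c$. The proof comes in Sec.~IV.

Near threshold, $\mathbf k$ and $\mathbf q$ are close to one point of the sphere of radius $k_*$. Let $x=k-k_*$ and $y=q-k_*$ be their radial displacements. Then
\begin{equation}
G^{-1}\simeq(1+\mu)\Delta+\tfrac12|\mathbf k_\perp-\mathbf q_\perp|^2,\qquad \Delta=x^2+y^2+2cxy+\kappa^2 .
\end{equation}
The two angles that locate the point cost no energy. The other four variables are those of two fermions on a line and a third atom in space, which is the geometry of Ref.~\cite{NT}. At fixed $J$ the angular dependence of $f$ is slow, so we can integrate over $\mathbf q_\perp$. At $\eta=0$ the radial amplitude then obeys
\begin{equation}
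\gamma(|x|+bx)\,u(x)-\frac1{2\pi}\int dy\,\ln\Delta\;u(y)\simeq\text{const}.
\label{scaling}
\end{equation}
For $b=0$, the odd part of this equation is that of Ref.~\cite{NT}. The term $bx$ is new. It arises because SO coupling breaks Galilean invariance, so the position of the pair resonance moves with the pair momentum. It has the same scaling dimension as $|x|$, and it mixes even and odd amplitudes.

Put $|x|=e^t$ and $|y|=e^{t'}$. Apart from terms depending on $x$ or $y$ alone, the kernel is $h_\pm(t-t')$, where $\pm$ is the sign of $xy$ and
\begin{equation}
h_\pm(t)=-\frac1{2\pi}\ln(2\cosh t\pm2\cos\theta)=-\frac{|t|}{2\pi}+O(e^{-|t|}).
\label{h}
\end{equation}
For $s\ne0$ the Fourier transforms are
\begin{equation}
\hat h_+(s)=\frac{\cosh\theta s}{s\sinh\pi s},\qquad \hat h_-(s)=\frac{\cosh(\pi-\theta)s}{s\sinh\pi s}.
\end{equation}
To check this, use $h_\pm''=-1/(2\pi\cosh^2t)$ at $\theta=\pi/2$, and for the $\theta$ derivative use the standard integral $\int dt\,e^{-ist}\sin\theta/(\cosh t+\cos\theta)=2\pi\sinh\theta s/\sinh\pi s$.

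A power law $|x|^{-1+is}$, with one coefficient for each sign of $x$, solves Eq.~(\ref{scaling}) when the matrix
\begin{equation}
\mathcal M(s)=\begin{pmatrix}\gamma_++\hat h_+&\hat h_-\\ \hat h_-&\gamma_-+\hat h_+\end{pmatrix}
\end{equation}
is singular. Its determinant is $F(s)/(s\sinh\pi s)$, with
\begin{equation}
F(s)=(1-b^2)\gamma^2s\sinh\pi s+2\gamma\cosh\theta s-\frac{\sinh2\phi s}{s}.
\label{F}
\end{equation}
Note that $F(0)=2(\cos\phi-\phi)$. Appendix A proves that $F$ has exactly one positive zero $s_0$ if $\phi>\cos\phi$, and none otherwise. The root $\phi_c=0.739085\ldots$ of $\phi=\cos\phi$ gives
\begin{equation}
\mu_c=\frac{\sin\phi_c}{1-\sin\phi_c}=2.0638\ldots
\end{equation}
Thus the term $bx$ changes the exponent of Ref.~\cite{NT} but leaves its critical mass ratio intact. For $\mu\le\mu_c$ we set $s_0=0$.

\section{Three-body system --- exact solution}

We return to Eq.~(\ref{STM}) and make no approximation. A trimer is a nonzero solution with $E<E_{\rm th}$ and $\int d^3k\,(1+|\mathbf k|)|f|^2<\infty$. Our results hold in both of the following settings:
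\begin{itemize}
\item $\mu<13.607$ with no cutoff, $\Lambda=\infty$;
\item any $\mu$, with $f$ restricted to $|\mathbf k|<\Lambda$ as in Ref.~\cite{SZC}. We assume $\Lambda>1$, and also $\Lambda>k_0$ in subsection B.
\end{itemize}
In the first setting all energies depend only on $\mu$ and $\lambda a$, so every trimer is universal.

For $J=j+\frac12$, let $\mathcal Y(\mathbf n)$ be a normalized spinor harmonic with $\hat\sigma\cdot\mathbf n\,\mathcal Y=\mathcal Y$. It is an equal-weight superposition of the orbital momenta $j$ and $j+1$. Both helicities are described by one function $u$ on the real line:
\begin{equation}
\tfrac12(1+\hat\sigma\cdot\mathbf n)f(k\mathbf n)=\frac{u(k)}{k}\,\mathcal Y(\mathbf n),\qquad k\in\mathbb R .
\end{equation}
Between the projectors along $\mathbf n$ and $\mathbf n'$, the matrix $\hat\sigma\cdot(k\mathbf n+q\mathbf n')$ acts as the number $k+q$. So $G(k\mathbf n,q\mathbf n')$ acts as a scalar function of $\zeta=\mathbf n\cdot\mathbf n'$,
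\begin{equation}
V(\zeta)=\frac1\mu\,\frac{p^2+D+2(k+q)}{(p^2+D)^2-4p^2},\qquad p^2=k^2+q^2+2kq\zeta,\qquad D=1+\frac{k^2+q^2-E}{\mu}.
\label{V}
\end{equation}
Equation~(\ref{STM}) becomes $(d+K_j)u=0$ on $(-\Lambda,\Lambda)$, with the real symmetric kernel
\begin{equation}
K_j(k,q)=\frac{kq}{2\pi}\int_{-1}^1d\zeta\,V(\zeta)\,\Pi_j(\zeta),\qquad \Pi_j=\frac{P_j+P_{j+1}}2 ,
\label{K}
\end{equation}
where $P_j$ is a Legendre polynomial.

Let $N_J(E)$ count the trimer multiplets in channel $J$ with energy below $E$, and let $n_-$ count the negative eigenvalues of an operator. Appendix B shows that, for $E<E_{\rm th}$,
\begin{equation}
N_J(E)=n_-(d+K_j)=n_-(1+\mathcal B)<\infty,\qquad \mathcal B=d^{-1/2}K_jd^{-1/2}.
\label{BS}
\end{equation}

\subsection{Efimov trimer}

\textbf{Result 1.} \emph{Fix $\mu>0$ and $J$. For $1/a\le1/a_c$ and $E<E_{\rm aaa}$,}
\begin{equation}
N_J(E)=\frac{s_0}{\pi}\ln\frac1\eta+O(1)\qquad\text{\emph{as} }\eta\to0 .
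\label{count}
\end{equation}

The proof has two parts. Appendix C shows that the only important singularity of the exact kernel is $-(2\pi)^{-1}\ln\Delta$, with the same coefficient for every $J$. Appendix D shows that all corrections to the scaling picture change $N_J$ by a bounded amount. The consequences are as follows.

(i) At $a=a_c$ and $\mu>\mu_c$, each channel $J=\frac12,\frac32,\ldots$ holds infinitely many trimers. Their binding energies satisfy
\begin{equation}
C^{-1}e^{-2\pi n/s_0}\le\varepsilon_n\le Ce^{-2\pi n/s_0},
\end{equation}
with the same $s_0$ in all channels. For $\mu\le\mu_c$ each channel holds finitely many, so $\mu_c$ is sharp.

(ii) For $1/a<1/a_c$, letting $\varepsilon\to0$ shows that channel $J$ holds $(s_0/\pi)\ln(1/\delta)+O(1)$ trimers in all. For $\mu>\mu_c$ and large $n$, the $n$th one therefore meets the three-atom threshold at a detuning $\delta$ within a constant factor of $e^{-\pi n/s_0}$.

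(iii) Negative eigenvalues survive a small change of $1/a$. So for $\mu>\mu_c$, any $J$ and any $n$, at least $n$ trimers exist in an open interval around $1/a_c$. In particular, $J=1/2$ trimers exist for $2.0638<\mu<2.68$.

For $^{40}$K-$^{6}$Li, Eqs.~(\ref{ac}) and (\ref{F}) give $1/\lambda a_c=-4.38$, $s_0=1.21$ and $e^{\pi/s_0}=13.4$. Confinement of the same mixture gives the larger factor $22.0$ \cite{NT}.

The value $13.607$ still decides whether there are deep, cutoff-dependent Efimov states, as argued in Ref.~\cite{SZC}. The present towers have a different origin. They come from long distances, at a finite negative scattering length, and their overall scale is set by $\lambda$ when $\mu<13.607$.

\subsection{Universal trimer}

\textbf{Result 2.} \emph{Let $\mu>0$ be arbitrary.}

\emph{(a) There are infinitely many trimers if}
\begin{equation}
\frac1a\ge\frac{\sqrt\mu\,(1-\mu)}{1+\mu}.
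\label{region}
\end{equation}
\emph{The values of $J$ in which they occur have positive lower density.}

\emph{(b) There is a $J=3/2$ trimer if $1/a\ge1.3$.}

The right side of Eq.~(\ref{region}) is below $1/2$ for all $\mu$, and it is zero or negative for $\mu\ge1$.

To prove this, we first locate the threshold. By Eq.~(\ref{Phi}),
\begin{equation}
\Phi(0,0)=\frac{\sqrt\mu\,(1-\mu)}{1+\mu},\qquad
\Phi(0,-3\mu)=2(2-c)\sqrt{\frac{c}{4-c}}<1.3 .
\end{equation}
The last bound uses $c(2-c)^2\le32/27$ and $4-c>3$. Since $k=0$ does not minimize $\Phi$, we have $E_{\rm th}<0$ in case (a) and $E_{\rm th}<-3\mu$ in case (b). At $k=q=k_0$ and $E=E_{\rm th}$, this means $D>1$ in case (a) and $D>4$ in case (b).

Next we show that channel $J$ holds a trimer whenever
\begin{equation}
K_j(k_0,k_0)<0\quad\text{at }E=E_{\rm th}.
\label{crit}
\end{equation}
We use the trial functions that are standard for a potential acting on a degenerate band minimum \cite{degenerate}. Let $u=1/\ell$ on an interval of length $\ell$ centered at $k_0$, and $u=0$ elsewhere. The function $d$ is smooth, nonnegative and zero at $k_0$, so
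\begin{equation}
\langle u,(d+K_j)u\rangle=K_j(k_0,k_0)+O(\ell).
\end{equation}
Under Eq.~(\ref{crit}) this is negative for small $\ell$, and it stays negative slightly below $E_{\rm th}$. Equation~(\ref{BS}) then gives a trimer.

It remains to find the sign of $\int V\Pi_j\,d\zeta$ at $k=q=k_0$, where $p^2=2k_0^2(1+\zeta)$.

In case (a), the poles of $V$ lie at $p^2=2-D\pm2i\sqrt{D-1}$, off the real axis. The numerator in Eq.~(\ref{V}) is real and linear in $p^2$, so it does not vanish there. Hence $V=r/(z-\zeta)+\text{c.c.}$, with $r\ne0$ and ${\rm Im}\,z>0$, and
\begin{equation}
\int_{-1}^1V\Pi_j\,d\zeta=2\,{\rm Re}\big\{r\,[Q_j(z)+Q_{j+1}(z)]\big\}.
\end{equation}
Write $z=(\xi+\xi^{-1})/2$ with $|\xi|>1$. The Legendre function of the second kind obeys $Q_j(z)\sim\sqrt{\pi/j}\,\xi^{-j-1}(1-\xi^{-2})^{-1/2}$ at large $j$. Therefore
\begin{equation}
K_j(k_0,k_0)=\frac{A}{\sqrt j\,|\xi|^{j}}\big[\cos(j\vartheta+\vartheta_0)+o(1)\big],
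\end{equation}
with $A>0$ and $\vartheta=\arg\xi\in(0,\pi)$. As a sequence in $j$, the cosine has mean $0$ and mean square $1/2$, so its negative part has mean at least $1/4$. It is thus below $-1/8$ on a set of positive lower density. This proves (a).

In case (b), the derivative of $V$ with respect to $p^2$ has the sign of
\begin{equation}
4D-(p^2+D)^2-8k_0(p^2+D-2),
\end{equation}
which is negative for $D>4$. So $V$ decreases with $\zeta$. The polynomial $\Pi_1=(1+\zeta)(3\zeta-1)/4$ has zero integral and changes sign only at $\zeta=1/3$. It follows that
\begin{equation}
\int_{-1}^1V\Pi_1\,d\zeta=\int_{-1}^1[V(\zeta)-V(1/3)]\,\Pi_1\,d\zeta<0 ,
\end{equation}
which proves (b).

Result 2 shows that the $J=3/2$ boundary of Refs.~\cite{SCZ,SZC}, with its minimum at $5.92$ and its limit $8.172$ for $1/\lambda a\to+\infty$, is not a threshold for existence. The states below it can be extremely shallow. As an estimate only, treating the binding as one-dimensional gives an energy proportional to $K_1(k_0,k_0)^2$, which is of order $(\lambda a)^8/Ma^2$ in physical units for small $\lambda a>0$. This may be why they were not seen numerically.

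\section{Summary}

We have analyzed two identical fermions and one atom with isotropic SO coupling, at zero total momentum.

1) The atom-dimer and three-atom thresholds meet at the scattering length $a_c$ of Eq.~(\ref{ac}).

2) At $a_c$, each channel $J$ has an Efimov tower if and only if $\mu>2.0638$, in place of the earlier threshold $13.6$. The exponent is the positive zero of Eq.~(\ref{F}).

3) Universal trimers have no minimal mass ratio, in place of the earlier values $2.68$ and $5.92$. Infinitely many exist throughout the region (\ref{region}), and a $J=3/2$ trimer exists for every $\mu$ when $1/\lambda a\ge1.3$.

The tower energies are determined here up to bounded factors; we have not proved that successive ratios converge. The conditions in Result 2 are sufficient and are not claimed to be necessary. Nonzero total momentum, which lifts the degeneracy of the threshold, is not treated.

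\appendix

\section{Zeros of $F$}

Write $F=\sum_{n\ge0}f_ns^{2n}$. Then $f_0=2(\gamma-\phi)$, and $f_n=X_n+Y_n-Z_n$ for $n\ge1$, where
\begin{equation}
X_n=\frac{(1-b^2)\gamma^2\pi^{2n-1}}{(2n-1)!},\qquad Y_n=\frac{2\gamma\theta^{2n}}{(2n)!},\qquad Z_n=\frac{(2\phi)^{2n+1}}{(2n+1)!}.
\end{equation}
We have $1-b^2>5/9$. Since $2\phi<\pi$, we also have
\begin{equation}
\frac{X_{n+1}}{Z_{n+1}}>\Big(1+\frac1n\Big)\frac{X_n}{Z_n},\qquad\text{and hence}\qquad \frac{X_n}{Z_n}\to\infty .
\label{ratio}
\end{equation}

If $\phi\le\gamma$, then $X_1/Z_1\ge5\pi/(12\phi)>1$, so $f_n>0$ for all $n\ge1$. Thus $F$ has no real zero for $\mu<\mu_c$, and only a double zero at $s=0$ for $\mu=\mu_c$.

If $\phi>\gamma$, then $f_0<0$ and $\theta<\pi/3$. Consequently
\begin{equation}
\frac{Y_n}{X_n}=\frac{\theta}{\sin\theta}\,\frac{(\theta/\pi)^{2n-1}}{n(1-b^2)}<\frac{1.21\times\frac13\times\frac95}{n}<\frac1n .
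\end{equation}
With Eq.~(\ref{ratio}) this gives $X_{n+1}/Z_{n+1}>(X_n+Y_n)/Z_n$. So $f_n\ge0$ implies $f_{n+1}>0$, and the coefficients change sign exactly once. Let $n_0$ be the first index with $f_{n_0}\ge0$. On $s>0$, the function $s^{1-2n_0}F(s)$ has a positive derivative and runs from $-\infty$ to $+\infty$. Hence $F$ has one positive zero $s_0$, which is simple.

The trace of $\mathcal M$ is positive. So $\mathcal M(s)$ has one negative eigenvalue for $0<|s|<s_0$ and none for $|s|>s_0$. For bounded $s$ we have $\|\mathcal M^{-1}\|=\|\mathcal M\|/|\det\mathcal M|\le C/|F|$, and $\mathcal M\to{\rm diag}(\gamma_+,\gamma_-)$ at large $|s|$. In all cases,
\begin{equation}
\|\mathcal M(s)^{-1}\|\le C\big(1+|s-s_0|^{-2}+|s+s_0|^{-2}\big).
\label{Minv}
\end{equation}

\section{Counting trimers by negative eigenvalues}

For $E<E_{\rm th}$, the function $d$ is bounded above and below by positive multiples of $1+|k|$. If $\Lambda<\infty$, then $\mathcal B$ is a Hilbert-Schmidt (HS) operator, and it tends to zero as $E\to-\infty$.

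For $\Lambda=\infty$, let $d^0$, $K_j^0$ and $\mathcal B^0$ refer to the system without SO coupling, at $1/a=0$ and $E=-1$. Proposition 3.1 of Ref.~\cite{Correggi}, for two fermions, states that $\mathcal B^0$ is bounded and that
\begin{equation}
1+\mathcal B^0\ge1-\frac2\pi\,\frac{\tan\phi-\phi}{\sin^2\phi}.
\label{B0}
\end{equation}
The right side is positive for $\mu<13.607$. With $\varrho=1+|k|+|q|$, Eqs.~(\ref{closed}) and (\ref{V}) give, at large momenta,
\begin{equation}
d-d^0=O(1),\qquad K_j^0=O(|kq|/\varrho^2),\qquad K_j-K_j^0=O(1/\varrho).
\label{UV}
\end{equation}
The first estimate implies $d^{-1/2}-(d^0)^{-1/2}=O((1+|k|)^{-3/2})$. These bounds make the kernel of $\mathcal B-\mathcal B^0$ square integrable. As $E\to-\infty$, rescaling momenta by $\sqrt{|E|}$ sends the SO coupling and $1/a$ to zero. The rescaled $\mathcal B$ then tends to $\mathcal B^0$ in HS norm, by dominated convergence.

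In both settings, regard $d+K_j$ as a bounded quadratic form on $L^2((1+|k|)dk)$. It is continuous in $E$, its essential spectrum is strictly positive for $E<E_{\rm th}$, and it is positive for very negative $E$. It also decreases strictly with $E$, because its value at $E_1$ minus its value at $E_2>E_1$ is
\begin{equation}
\frac12\int\frac{d^3k\,d^3q}{(2\pi)^2}\,[f(\mathbf k)-f(\mathbf q)]^\dagger\,\big(G_{E_2}-G_{E_1}\big)\,[f(\mathbf k)-f(\mathbf q)]>0 .
\end{equation}
By the min-max principle, each eigenvalue that is negative at $E$ has crossed zero exactly once at a lower energy. These crossings are the trimers, which proves Eq.~(\ref{BS}).

\section{Singularity of the kernel}

We show that
\begin{equation}
K_j=-\frac1{2\pi}\ln\Delta+\mathcal R(x,y),
\label{sing}
\end{equation}
where $\mathcal R$ is bounded and H\"older continuous of order $1/2$ on bounded sets, uniformly in $0<\varepsilon\le1$.

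With $p\ge0$, partial fractions give
\begin{equation}
V=\frac12\sum_\pm\frac{1\pm(k+q)/p}{k^2+q^2+\mu(p\mp1)^2-E}.
\end{equation}
A denominator vanishes only for the upper sign, at $\varepsilon=0$, $|k|=|q|=k_*$ and $p=2k_*$. This value of $p$ corresponds to the endpoint $\zeta_e={\rm sgn}(kq)$. Away from these four points, $K_j$ is analytic in $(k,q,\varepsilon)$.

Near each of the four points, the rational function $V(\zeta)$ has one simple pole close to $\zeta_e$. Its other pole, near $p=2-2k_*>2k_*$, stays away from $[-1,1]$. At $\zeta_e$ the small denominator equals $(1+\mu)\tilde\Delta$, where $\tilde\Delta$ is $\Delta$ evaluated at $x=|k|-k_*$ and $y=|q|-k_*$. The distance of the pole from $\zeta_e$ is thus $\tilde\Delta$ times a positive analytic function. Therefore
\begin{equation}
K_j=A_1\ln\tilde\Delta+A_2,
\end{equation}
with $A_1$ and $A_2$ analytic in $(k,q,\varepsilon)$.

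At $k=q=k_*$ and $\varepsilon=0$, the $\zeta$ derivative of the denominator is $2\mu(p-1)kq/p=-k_*^2$. Since $\Pi_j(1)=1$, we find $A_1=-1/2\pi$ there. At the other three points $A_1=0$. For $kq<0$ the reason is $\Pi_j(-1)=0$, and for $k,q<0$ it is $1+(k+q)/p=0$.

The nonanalytic part of $\mathcal R$ is thus $\ln\tilde\Delta$ times an analytic function that vanishes at the singular point. Its gradient is $O(1+|\ln\tilde\Delta|)$, which is uniformly square integrable along line segments. The Cauchy-Schwarz inequality gives the H\"older bound.

\section{Proof of Result 1}

Counting Efimov states in a logarithmic variable goes back to Sobolev \cite{Sobolev}. Here we must also handle the growing part of the kernel (\ref{h}) and keep the error bounded.

Let $x_0=k_*/2$. Divide the line into $I_0=\{|x|\le\eta\}$, $I_1=\{\eta<|x|<x_0\}$ and $I_2=\{|x|\ge x_0\}$. On $I_1$ put $x=\varsigma\eta e^t$, with $\varsigma=\pm$ and $0<t<L=\ln(x_0/\eta)$, and map $L^2(I_1)$ unitarily onto $L^2((0,L);\mathbb C^2)$. The weight $d^{-1/2}$ in $\mathcal B$ is then replaced by $\tau_\varsigma(t)=(|x|/d)^{1/2}$. By Eq.~(\ref{cusp}),
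\begin{equation}
\tau_\varsigma(t)=\gamma_\varsigma^{-1/2}+O(e^{-\rho(t)}),\qquad \rho(t)=\min(t,L-t),\qquad \int_{I_0}\frac{dx}{d}\le C .
\end{equation}

Let $\Omega$ be multiplication by $e^{-\rho/8}$ on $I_1$ and by $1$ elsewhere. Call an operator \emph{negligible} if it has the form $\mathcal F+\Omega\mathcal H\Omega$, where the rank of $\mathcal F$ and the HS norm of $\mathcal H$ stay bounded as $\eta\to0$. No bound on the norm of $\mathcal F$ is required. We may therefore subtract from $K_j$, in any block, a function of $x$ alone or of $y$ alone. Also, any kernel on $I_1\times I_1$ that is $O(e^{-[\rho(t)+\rho(t')]/4})$ is negligible.

\emph{Step 1: the outer blocks.} We write $K_j$ as a function of $x$ and $y$, and use Eq.~(\ref{sing}).
\begin{itemize}
\item On $I_0\times I_0$, subtract the constant $-\pi^{-1}\ln\eta$. The squared HS norm of the rest is at most $C\eta^{-2}\iint[1+\ln^2(\Delta/\eta^2)]\,dx\,dy\le C$.
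\item On $I_0\times I_1$, we have $K_j(x,y)-K_j(0,y)=O(\eta/|y|+\eta^{1/2})=O(e^{-t'/2})$.
\item On $(I_0\cup I_1)\times I_2$, we have $\int_{I_2}|K_j(x,y)-K_j(0,y)|^2\,dy/d\le C|x|$. This follows from the H\"older bound for bounded $y$, and from $\partial_xK_j=O(1/|y|)$ for large $y$. On $I_1$, $|x|=x_0e^{-(L-t)}$.
\item On $I_2\times I_2$, the HS norm of $\mathcal B$ is bounded if $\Lambda<\infty$. If $\Lambda=\infty$, the same holds for $\mathcal B-\mathcal B^0$, by Eq.~(\ref{UV}).
\end{itemize}
So these blocks and their transposes are negligible, except for the compression of $\mathcal B^0$ to $I_2$.

\emph{Step 2: the central block.} On $I_1\times I_1$,
\begin{align}
-\frac1{2\pi}\ln\Delta&=-\frac1{2\pi}\ln|xy|+h_{\varsigma\varsigma'}(t-t')+O(e^{-t-t'}),\\
\mathcal R(x,y)&=\mathcal R(x,0)+\mathcal R(0,y)-\mathcal R(0,0)+O(|xy|^{1/4}).
\end{align}
The second line holds because the double difference of $\mathcal R$ is $O(\min(|x|,|y|)^{1/2})$. Up to a negligible operator, the block is therefore $\tau_\varsigma(t)h_{\varsigma\varsigma'}(t-t')\tau_{\varsigma'}(t')$.

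We now replace $\tau_\varsigma$ by $\gamma_\varsigma^{-1/2}$, one side at a time. For $t<L/2$, write $|t-t'|=(t'-t)+2(t-t')_+$ in Eq.~(\ref{h}). The first term has finite rank. The remaining error is bounded by
\begin{equation}
Ce^{-t}\big[(t-t')_++e^{-|t-t'|}\big]\le C'e^{-(t+t')/4}.
\end{equation}
The case $t>L/2$ follows by reflection. The replacement is thus negligible.

\emph{Step 3: periodization.} Let $s_n=2\pi n/L$. For $|t|\le L$,
\begin{equation}
\frac1L\sum_{n\ne0}\frac{e^{is_nt}}{\pi s_n^2}=-\frac{|t|}{2\pi}+\frac{t^2}{2\pi L}+\frac{L}{12\pi}.
\end{equation}
So the kernel $-|t-t'|/2\pi$ differs from its periodic version by an operator of bounded rank. Periodizing the decaying part of $h_\pm$ adds $O(e^{-(L-|t-t'|)})$. This is negligible, since $L-|t-t'|\ge\rho(t)+\rho(t')$.

We conclude that $1+\mathcal B$ differs by a negligible operator from a block diagonal operator $\mathcal A$, defined as follows. On $I_0$ it is $1$. On $I_2$ it is $1$ if $\Lambda<\infty$, and the compression of $1+\mathcal B^0$ if $\Lambda=\infty$; by Eq.~(\ref{B0}) it is uniformly positive. On $I_1$ it multiplies the $n$th Fourier mode by
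\begin{equation}
\Gamma^{-1/2}\mathcal M(s_n)\Gamma^{-1/2},\qquad \Gamma={\rm diag}(\gamma_+,\gamma_-).
\end{equation}
For $n=0$, and for any $n$ with $|s_n|=s_0$, we replace this matrix by $1$, which is a change of bounded rank. Then $\mathcal A$ is invertible, and Appendix A gives
\begin{equation}
n_-(\mathcal A)=\#\{n:0<|s_n|<s_0\}=\frac{s_0L}{\pi}+O(1).
\label{nA}
\end{equation}

\emph{Step 4: a negligible operator changes $n_-$ by $O(1)$.} This is clear for the part of bounded rank. For the rest, take $\mathcal H$ self-adjoint and set $\mathcal X=|\mathcal A|^{-1/2}\Omega$. Congruent operators have the same $n_-$, so
\begin{equation}
n_-(\mathcal A+\Omega\mathcal H\Omega)=n_-({\rm sgn}\,\mathcal A+\mathcal X\mathcal H\mathcal X^\dagger).
\end{equation}
We claim that $\mathcal X$ is uniformly bounded on a subspace of codimension at most four. Only $I_1$ needs an argument. View $(0,L)$ as a circle, parametrized by $-L/2<t<L/2$, so that $\rho=|t|$. For a vector $\psi$, define
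\begin{equation}
\omega(s)=\int_{-L/2}^{L/2}dt\,e^{-ist}e^{-|t|/8}\psi(t).
\end{equation}
Then $|\omega'(s)|\le C\|\psi\|$. On the subspace where $\omega(\pm s_0)=0$, it follows that $|\omega(s)|\le C|s\mp s_0|\,\|\psi\|$. By Eq.~(\ref{Minv}),
\begin{equation}
\|\mathcal X\psi\|^2\le\frac CL\sum_{|s_n|\ne s_0}\Big(1+\sum_\pm|s_n\mp s_0|^{-2}\Big)|\omega(s_n)|^2\le C'\|\psi\|^2 .
\end{equation}
In the last step, the $O(L)$ terms within distance $1$ of $\pm s_0$ are each $O(\|\psi\|^2)$, and the others are controlled by Parseval's identity. This proves the claim.

Hence $\mathcal X\mathcal H\mathcal X^\dagger$ is the sum of an operator of bounded rank and one of bounded HS norm. It has only $O(1)$ eigenvalues of modulus at least $1$. The spectrum of ${\rm sgn}\,\mathcal A$ lies in $\{-1,1\}$, so by the min-max principle the perturbation changes $n_-$ by $O(1)$.

Equations~(\ref{BS}) and (\ref{nA}), with $L=\ln(1/\eta)+O(1)$, now give Eq.~(\ref{count}).

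\begin{thebibliography}{99}
\bibitem{Efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970); Nucl. Phys. A \textbf{210}, 157 (1973).
\bibitem{Petrov} D. S. Petrov, Phys. Rev. A \textbf{67}, 010703(R) (2003).
\bibitem{KM} O. I. Kartavtsev and A. V. Malykh, J. Phys. B \textbf{40}, 1429 (2007).
\bibitem{SCZ} Z.-Y. Shi, X. Cui, and H. Zhai, Phys. Rev. Lett. \textbf{112}, 013201 (2014); arXiv:1309.1925.
\bibitem{SZC} Z.-Y. Shi, H. Zhai, and X. Cui, Phys. Rev. A \textbf{91}, 023618 (2015); arXiv:1411.7488.
\bibitem{NE} P. Naidon and S. Endo, Rep. Prog. Phys. \textbf{80}, 056001 (2017), Sec.~6.3.3.
\bibitem{GB} Q. Guan and D. Blume, Phys. Rev. X \textbf{8}, 021057 (2018); arXiv:1908.06918.
\bibitem{CY} X. Cui and W. Yi, Phys. Rev. X \textbf{4}, 031026 (2014); X. Qiu, X. Cui, and W. Yi, arXiv:1607.03580.
\bibitem{NT} Y. Nishida and S. Tan, Phys. Rev. Lett. \textbf{101}, 170401 (2008); Phys. Rev. A \textbf{79}, 060701(R) (2009).
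\bibitem{SZ} N. Sun and P. Zhang, arXiv:2612.38376.
\bibitem{degenerate} J. Br\"uning, V. Geyler, and K. Pankrashkin, arXiv:math-ph/0611080; K. Pankrashkin, arXiv:0710.4790; C. Hainzl and R. Seiringer, arXiv:0808.3737.
\bibitem{Correggi} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, and A. Teta, Rev. Math. Phys. \textbf{24}, 1250017 (2012); arXiv:1201.5740.
\bibitem{Sobolev} A. V. Sobolev, Commun. Math. Phys. \textbf{156}, 101 (1993).
\end{thebibliography}

\end{document}
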